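\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\nin}{\noindent}
\newcommand{\bs}{\par\bigskip}
\newcommand{\ms}{\par\medskip}
\newcommand{\sk}{\par\smallskip}
\newcommand{\C}{{\mathbf C}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\bb}{{\mathfrak b}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\mult}{{\rm mult}}
\newcommand{\wdg}{{\textstyle\bigwedge}}
\newcommand{\ep}{\varepsilon}
\begin{document}
\title{Semi-positivity and the number of singular fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We add a boundary term to the semi-positivity theorem for stable families. If the general fiber is a canonically polarized manifold of dimension $n$, we construct a morphism from a semi-positive vector bundle to the $k$-th pluricanonical direct image which is surjective exactly at the smooth fibers. Here $k$ is explicit and depends only on $n$. Over a curve, the degree of this direct image is therefore at least the number $s$ of singular fibers, and $K_{X/C}^{n+1}\ge k^{-n-1}s$ whatever the volume of the fibers. For stable pairs with klt general fiber we prove a volume-independent inequality between $K^{n+1}$ and the weighted degree of the double loci. For curves this is a form of the inequality of Cornalba, Harris and Xiao. For polarized Calabi--Yau manifolds we bound $s$ explicitly by the degree of $f_*\omega_{X/C}$.
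\end{abstract}
\maketitle

\centerline{\bf Introduction}
\bs\nin
Let $f:X\to B$ be a stable family of complex varieties of dimension $n\ge1$ over a normal projective variety (see (1.1)). Put $\HH_j:=f_*\OO_X(jK_{X/B})$. These sheaves are locally free and semi-positive by [Fn], [CPT]. This is a consequence of the Hodge-theoretic semi-positivity theorem of [FF], [FFS], and it is the reason why the moduli spaces of stable varieties are projective. Semi-positivity does not say how much positivity a degeneration contributes. The aim of this paper is to give a lower bound for this contribution which depends only on $n$. Set
$$a:=\tfrac12(n^2+n+4),\qquad m:=(n+1)a,\qquad k:=2m\bigl((n+1)m+1\bigr).$$
\ms\nin
{\bf Theorem~1.} {\it Assume that the general fiber of $f$ is smooth. Then there are a semi-positive locally free sheaf $\G$ on $B$ and a canonical morphism
$$\Phi:\G\to\HH_k$$
such that, for any closed point $b\in B$, the fiber $X_b$ is smooth if and only if $\Phi$ is surjective at $b$.}
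\ms
The sheaf $\G$ is obtained from $\HH_m$ by symmetric and exterior powers. No assumption is made on the Cartier index of the singular fibers, which is not bounded in terms of $n$. In particular the sections of $kK_{X/B}$ may all vanish at the singular points of $X_b$.
\ms\nin
{\bf Corollary~1.} {\it Assume moreover that $B=C$ is a curve, and let $s$ be the number of singular fibers. Then}
$$\deg f_*\OO_X(kK_{X/C})\ge s,\qquad K_{X/C}^{n+1}\ge k^{-n-1}s.$$
\sk\nin
{\bf Corollary~2.} {\it In Theorem~$1$, assume that $B$ is smooth. Let $\Sigma\subset B$ be the locus of singular fibers, and $D$ the reduced sum of its components of codimension one. Then $(\det\HH_k)(-D)$ has non-negative degree on every curve not contained in $\Sigma$. In particular it is pseudo-effective.}
\ms
Let $V$ denote the volume of the fibers. A bound $s\le c(n,V)K_{X/C}^{n+1}$ with an unspecified constant follows from the boundedness of stable varieties [HMX2] and the ampleness of the CM line bundle [PX]. The closest result which does not involve $V$ is due to Codogni, Patakfalvi and Tasin [CPT]. They prove that $K_{X/C}^{n+1}$ is bounded below by a positive constant depending only on $n$, for every non-isotrivial stable family with klt general fiber. Corollary~1 shows that, for manifolds, {\it each} singular fiber contributes such a constant, and gives its value. The constant in this inequality cannot be made to tend to infinity with $V$ (see Remark~(2.5)(i)).
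\sk
For stable curves of genus $g$, the inequality of Cornalba and Harris [CH] and Xiao [Xi], combined with Noether's formula, reads
$$K_{X/C}^2\ge\frac{g-1}{2g+1}\,\delta\ge\frac15\,\delta,$$
where $\delta$ counts the nodes of the fibers with multiplicities. We extend the inequality between the outer terms to every dimension, allowing a boundary and a singular general fiber. Let $f:(X,\Delta)\to C$ be a stable family over a smooth projective curve with klt general fiber. Let $Z$ run over the irreducible components of the non-normal loci of the fibers. Then $\dim Z=n-1$, and at a general point of $Z$ the family has the analytic form $\{uv=t^{\ell(Z)}\}\times\C^{n-1}$. Put
$$\delta(f):=\sum_Z\ell(Z)\,(K_{X/C}+\Delta)^{n-1}\cdot Z.$$
\sk\nin
{\bf Theorem~2.} {\it For positive integers $n,r$, there is $c=c(n,r)>0$ such that
$$(K_{X/C}+\Delta)^{n+1}\ge c\,\delta(f),\qquad(K_{X/C}+\Delta)^{n+1}\ge c\sum_Z\ell(Z)$$
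for every such family of relative dimension $n$ with $r\Delta$ integral.}
\ms
This applies with $r=1$ to the relative canonical model of any semistable family of varieties of general type. Here the constant is not explicit, since it comes from the effective birationality theorem of [HMX1].
\sk
In Corollary~1 we cannot replace $\HH_k$ by $f_*\omega_{X/C}$, which may be zero. For Calabi--Yau manifolds, however, the method gives a quantitative form of Fujita's original theorem [Ft].
\ms\nin
{\bf Theorem~3.} {\it Let $f:X\to C$ be a locally stable family over a smooth projective curve, with smooth general fiber $Y$ of dimension $n$. Assume that $\omega_{X/C}$ is the pull-back of a line bundle on $C$. Let $L$ be an $f$-ample $\Q$-Cartier Weil divisor on $X$, and put $V:=(L|_Y)^n$. If $f$ has $s$ singular fibers, then}
$$\deg f_*\omega_{X/C}\ge\frac{s}{4k^{2n}V^2}.$$
\sk
Every one-parameter family of polarized manifolds with trivial canonical bundle has such a model after a finite base change (see [KX]). All singular fibers are counted, including those at finite Weil--Petersson distance and those with trivial local monodromy. Exact formulas relating numbers of singular points to the degrees of several Hodge bundles are known for special degenerations (see [EFM], [Mo]).
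\sk
Combining our lower bounds with the Arakelov inequality of Viehweg and Zuo, we get Szpiro inequalities in every dimension (see [Be] for curves). We say that a singular fiber $X_b$ has {\it order at least} $e$ if, over the completed local ring at $b$, the family is the base change of a stable family by $t\mapsto t^e$.
\ms\nin
{\bf Corollary~3.} {\it Let $f$ be as in Corollary~$1$, and assume that it is not isotrivial. Let $g$ be the genus of $C$. If each singular fiber $X_b$ has order at least $e_b$, then
$$\delta(f)+\sum_be_b\le c'(n)\,V\,(2g-2+s),$$
where $c'(n)$ depends only on $n$. In particular, $g\ge2$ if $e_b>c'(n)V$ for all $b$.}
\ms
All three theorems use the Jacobians of $n+1$ sections of a relative linear system. They span a semi-positive sheaf as soon as the sections do. For Theorems~1 and 3 we compare two models of the generic fiber, one defined by the sections and one by their Jacobians. These models coincide if $\Phi$ is surjective, and purity of the branch locus then forces them to be smooth. For Theorem~2 we show that a bounded multiple of $K_{X/C}+\Delta$ separates $1$-jets at a general point of every double locus, and then compute the base ideal of the Jacobians there.
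\sk
Two questions are left open. We do not know whether $V$ can be removed from Theorem~3. When the general fiber is singular, we get no bound for the number of degenerate fibers which are normal.
\sk
Section~1 collects the semi-positivity theorems we need and defines the Jacobian morphism. Section~2 contains the smoothness criterion and the proofs of Theorem~1 and Corollaries~1 and 2. Theorem~2 and Corollary~3 are proved in Section~3, and Theorem~3 in Section~4.

\bs\bs
\centerline{\bf 1. Semi-positive sheaves and Jacobians}
\bs\nin
This section is preparatory. All varieties are defined over $\C$.
\ms\nin
{\bf 1.1.~Stable families.}
We follow [Ko]. Let $f:(X,\Delta)\to B$ be flat and projective with connected fibers, where $B$ is normal and $\Delta$ is an effective $\Q$-divisor. We call $f$ {\it locally stable} if $K_{X/B}+\Delta$ is $\Q$-Cartier and all fibers $(X_b,\Delta_b)$ are semi-log canonical. This includes the condition that $\Delta$ contains no component of a fiber or of its non-normal locus. We call $f$ {\it stable} if in addition $K_{X/B}+\Delta$ is $f$-ample. When no boundary is mentioned, $\Delta=0$.
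\sk
Both notions are preserved by base change. Over a smooth curve, the pairs $(X,\Delta+X_b)$ are log canonical if the general fiber is normal, and $(X,\Delta)$ is klt if the general fiber is klt. A stable family over a discrete valuation ring is determined by its generic fiber. See [Ko, Ch.~2] for these facts.
\ms\nin
{\bf 1.2.~Semi-positivity.}
A locally free sheaf is {\it semi-positive}, or nef, if all quotient line bundles of its pull-backs to smooth projective curves have non-negative degree. For a bundle $\E$ on a curve, $\mu_{\min}(\E)$ and $\mu_{\max}(\E)$ denote the extreme slopes of the Harder--Narasimhan filtration. Then $\E$ is semi-positive if and only if $\mu_{\min}(\E)\ge0$. In characteristic zero $\mu_{\min}$ is additive in tensor products. Hence semi-positivity is preserved by tensor, symmetric and exterior products. We use the following three statements.
\ms
(1.2.1) ([Fn], [CPT, Thm.~1.1 and Sect.~3]). {\it Let $f:(X,\Delta)\to B$ be stable with $B$ normal and projective. If $j>0$ and $j\Delta$ is integral, then $f_*\OO_X(j(K_{X/B}+\Delta))$ is locally free and semi-positive, and it commutes with base change to normal varieties. In particular $K_{X/B}+\Delta$ is nef.}
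\ms
(1.2.2) ([CTV, Thm.~F(1)]). {\it Let $f:X\to C$ be a fibration from a normal projective variety of dimension $n+1$ to a smooth curve. Let $D$ be an $f$-ample $\Q$-Cartier Weil divisor defining a birational map of the general fiber. If $D$ and $f_*\OO_X(D)$ are nef, then $D^{n+1}\ge\deg f_*\OO_X(D)$.}
\ms
(1.2.3) {\it Let $f:X\to C$ be locally stable over a smooth projective curve, and $F$ a fiber. Let $\Gamma$ be an effective $\Q$-Cartier $\Q$-divisor such that $(X,\Gamma)$ has klt general fiber. Let $D$ be a $\Q$-Cartier Weil divisor and $\beta\in\Q$. If $D-K_{X/C}-\Gamma-\beta F$ is ample, then $\mu_{\min}(f_*\OO_X(D))\ge\beta$.}
\ms
The last statement is a well-known consequence of [Ft], and we recall the reduction. After a finite base change and a twist we may assume $\beta=0$. Take a log resolution $\rho:\widetilde X\to X$ of $(X,\Gamma)$, and put $P:=\rho^*(D-K_{X/C}-\Gamma)$. We have
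$$\rho_*\OO_{\widetilde X}(K_{\widetilde X/C}+\lceil P\rceil)\subset\OO_X(D),\quad\hbox{with equality where $(X,\Gamma)$ is klt.}\leqno(1.2.4)$$
Since $P$ is semi-ample, $\OO_{\widetilde X}(K_{\widetilde X}+\lceil P\rceil)$ is a direct summand of the direct image of the canonical sheaf of a desingularized cyclic cover. So the direct image on $C$ of the left side of (1.2.4) is semi-positive by [Ft]. It has full rank in $f_*\OO_X(D)$, which is therefore semi-positive.
\ms\nin
{\bf 1.3.~The Jacobian morphism.}
Let $f:X\to B$ be a flat projective morphism of normal varieties of relative dimension $n$, with reduced fibers and normal general fiber. The base may be a point. The smooth locus $U$ of $f$ has a complement of codimension at least $2$. Let $D$ be a Weil divisor which is Cartier on $U$. Write sections of $\OO_X(D)$ as $s_i=g_ie$ with $e$ a local generator on $U$, and set
$$J(s_0,\dots,s_n):=\sum_{i=0}^n(-1)^ig_i\,dg_0\wedge\cdots\wedge\widehat{dg_i}\wedge\cdots\wedge dg_n\otimes e^{n+1},$$
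where $d$ is the relative differential. For $s_0\ne0$ this equals
$$d(s_1/s_0)\wedge\cdots\wedge d(s_n/s_0)\otimes s_0^{n+1}.\leqno(1.3.1)$$
So it is independent of $e$. It extends from $U$ to $X$ by reflexivity, and we get an $\OO_B$-linear morphism
$$J:\wdg^{n+1}f_*\OO_X(D)\to f_*\OO_X(K_{X/B}+(n+1)D).\leqno(1.3.2)$$
For $n=1$ this is the Gaussian map of [Wa].
\ms\nin
{\bf 1.4.~Lemma.} {\it Let $Y$ be a smooth projective variety of dimension $n$, and $L$ an ample divisor with $K_Y\sim\ep L$, where $\ep\in\{0,1\}$. Let $a,m$ be as in the introduction, and put
$$N:=(n+1)m+\ep,\qquad S_j:=H^0(Y,\OO_Y(jL)).$$
Let $W\subset S_N$ be the span of the Jacobians of elements of $S_m$. Then $mL$ is very ample, and the multiplication map $\Sym^NS_m\otimes\Sym^mW\to S_{2mN}$ is surjective.}
\ms\nin
{\it Proof.} By Kodaira vanishing, $\OO_Y(jL)$ has no higher cohomology for $j\ge2$. Let $T\subset S_d$ be a subspace without base points, where $d>0$. Applying Mumford's regularity theorem [La, Thm.~1.8.3] to the direct image of $\OO_Y(jL)$ under the finite morphism $Y\to\PP(T)$, we get
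$$T\cdot S_j=S_{j+d}\quad\hbox{for}\quad j\ge nd+2.\leqno(1.4.1)$$
By [AS], $K_Y+jL$ is free for $j\ge a-1$. So $S_a$ has no base points, and (1.4.1) with $T=S_a$ gives $S_m\cdot S_j=S_{j+m}$ for $j\ge m$. Thus $\bigoplus_iS_{im}$ is generated by $S_m$, and $mL$ is very ample. It follows from (1.3.1) that $W$ has no base points. Since $mN\ge nN+2$, we may apply (1.4.1) $m$ times with $T=W$, starting from $(S_m)^N=S_{mN}$. This proves the lemma.

\bs\bs
\centerline{\bf 2. Proof of Theorem~1}
\bs\nin
We prove the smoothness criterion over a curve, treating the canonically polarized case and the Calabi--Yau case together. Positivity is used only afterwards.
\ms\nin
{\bf 2.1.~The morphism $\Phi$.}
Let $f:X\to C$ be a locally stable family over a smooth curve, with smooth general fiber of dimension $n$. Let $L$ be an $f$-ample $\Q$-Cartier Weil divisor such that
$$K_{X/C}\sim\ep L+f^*\Lambda,$$
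where $\ep\in\{0,1\}$ and $\Lambda$ is a divisor on $C$. Put $\HH_j:=f_*\OO_X(jL)$ and $N:=(n+1)m+\ep$. By (1.3.2) we have $J:\wdg^{n+1}\HH_m\to\HH_N(\Lambda)$. Multiplication of sections then gives
$$\Phi:\G:=\Sym^N\HH_m\otimes\Sym^m\bigl(\wdg^{n+1}\HH_m\bigr)\to\HH_{2mN}(m\Lambda).\leqno(2.1.1)$$
\sk\nin
{\bf 2.2.~Theorem.} {\it In the above notation, $\Phi$ is surjective at $b\in C$ if and only if $X_b$ is smooth.}
\ms\nin
{\it Proof.} If $X_b$ is smooth, then $L$ is Cartier near $X_b$, and the $\HH_j$ with $j\ge2$ commute with base change at $b$ by Kodaira vanishing. So $\Phi$ is surjective at $b$ by Lemma~(1.4).
\sk
Assume conversely that $\Phi$ is surjective at $b$. Let $R:=\OO_{C,b}$ with uniformizer $t$. Restrict $X$ to ${\rm Spec}\,R$ and trivialize $\OO_C(\Lambda)$ there. Let $Y$ be the generic fiber, and $S=\bigoplus_jS_j$ the section ring of $L|_Y$. The stalks $\HH_{j,b}\subset S_j$ form an $R$-subalgebra of $S$. Put $H:=\HH_{m,b}$, and let $W\subset\HH_{N,b}$ be the $R$-module spanned by the Jacobians of elements of $H$. The assumption means that $H^NW^m=\HH_{2mN,b}$. We will use only the following consequence:
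$$H^{2N}\subset H^NW^m,\qquad W^{2m}\subset H^NW^m.\leqno(2.2.1)$$
\sk\nin
{\it Step 1. An auxiliary model.}
By Lemma~(1.4), $Y$ is embedded in the generic fiber of $\PP_R(H)$. Let $X'$ be the normalization of its closure, and $L'$ the pull-back of $\OO(1)$. This line bundle is ample and generated by $H$.
\sk
Let $e$ be a common multiple of the multiplicities of the components of the special fiber $X'_0$. Replace $R$ by $R[t^{1/e}]$, and replace $X,Y,H,W$ by their base changes. This preserves $X_b$ and (2.2.1), and $W$ is still spanned by the Jacobians of elements of $H$. The model $X'$ is replaced by its normalized base change. So we may assume that $X'_0$ is reduced.
\ms\nin
{\it Step 2. The Jacobians have no base points on $X'$.}
Let $x\in X'_0$ be a closed point, and choose $h\in H$ generating $L'$ at $x$. Let $v$ be a valuation of the function field of $X'$ which is non-negative on $\OO_{X',x}$. Extend it to homogeneous elements of $S$ by
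$$v(\sigma):=\tfrac1m\,v(\sigma^m/h^j)\qquad(\sigma\in S_j).$$
For a finitely generated $R$-submodule $M\subset S_j$, let $v(M)$ be the minimum of $v$ on $M$. This is additive in products, and $v(H)=0$. The two inclusions in (2.2.1) give $0\ge m\,v(W)$ and $2m\,v(W)\ge m\,v(W)$. Hence
$$v(W)=0.\leqno(2.2.2)$$
As $v$ is arbitrary and $\OO_{X',x}$ is normal, we get $w^m/h^N\in\OO_{X',x}$ for all $w\in W$.
\sk
Now take $v$ centered at $x$. By (2.2.2), $W_+:=\{w\in W\mid v(w)>0\}$ is a proper submodule of $W$, and it contains $tW$. For $w\in W\setminus W_+$ the function $w^m/h^N$ is a unit at $x$. The Jacobian induces a nonzero multilinear map
$$(H/tH)^{n+1}\to W/W_+.$$
So if the classes of $s_0,\dots,s_n\in H$ modulo $t$ are general, then
$$J(s_0,\dots,s_n)^m/h^N\ \hbox{is a unit at}\ x.\leqno(2.2.3)$$
\sk\nin
{\it Step 3. The model $X'$ is smooth over $R$.}
General $s_0,\dots,s_n$ have no common zero on $X'_0$, which has dimension $n$. Since $L'$ is ample, they define a finite surjective morphism $\pi:X'\to\PP^n_R$.
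\sk
Let $\xi\in X'$ be a point of codimension one specializing to $x$. Suppose first that $\xi\in Y$. Then $h$ does not vanish at $\xi$, and neither does $J(s_0,\dots,s_n)$ by (2.2.3). So $\pi$ is \'etale at $\xi$. Otherwise $\xi$ is a generic point of $X'_0$. Since $X'_0$ is reduced, $t$ is then a uniformizer both at $\xi$ and at $\pi(\xi)$. The extension of residue fields is separable, so $\pi$ is again \'etale at $\xi$.
\sk
As $X'$ is normal and $\PP^n_R$ is regular, the purity theorem of Zariski and Nagata shows that $\pi$ is \'etale at $x$. The point $x$ was arbitrary, so $X'$ is smooth over $R$.
\ms\nin
{\it Step 4. Comparison with $X$.}
The fiber $X'_0$ is smooth and connected. So $L|_Y$ extends to a line bundle $\overline L$ on $X'$, uniquely up to isomorphism. Then $\overline L^m\cong L'$ is ample, and $\omega_{X'/R}\cong\overline L^{\,\ep}$. If $\ep=1$, then $X'$ is stable, and $X'\cong X$ by (1.1).
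\sk
Let $\ep=0$. Choose a generator $\Omega$ of $\omega_{X'/R}$. Then $t^i\Omega$ generates $\omega_{X/R}$ for some integer $i$. For a prime divisor $E$ over the special fiber, let $A(E)$ and $A'(E)$ be its log discrepancies with respect to $(X,X_b)$ and $(X',X'_0)$. Both are non-negative, and
$$A(E)=A'(E)+i\,{\rm ord}_E(t).$$
Taking for $E$ first $X'_0$ and then a component of $X_b$, we get $i=0$. As $X'$ is smooth over $R$, the only $E$ with $A'(E)=0$ is $X'_0$. Hence $X_b$ is irreducible, and $X\dashrightarrow X'$ is an isomorphism in codimension one. It identifies the ample classes $L$ and $\overline L$, so it is an isomorphism.
\sk
In both cases $X_b\cong X'_0$ is smooth, and the theorem is proved.
\ms\nin
{\bf 2.3.~Proof of Theorem~1.}
Define $\Phi$ over $B$ by (2.1.1), with $L=K_{X/B}$, $\ep=1$ and $\Lambda=0$. Then $2mN=k$, and $\G$ is semi-positive by (1.2.1). Given $b\in B$, choose a smooth curve mapping to $B$ whose image contains $b$ and a point with smooth fiber. The source and the target of $\Phi$ commute with this base change by (1.2.1). So does $\Phi$, as one checks over the points with smooth fibers. The assertion now follows from Theorem~(2.2).
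\ms\nin
{\bf 2.4.~Proof of Corollaries~1 and 2.}
Over a curve, the image of $\Phi$ is a semi-positive subsheaf of $\HH_k$ of full rank. Hence
$$\deg\HH_k\ge{\rm length}\,{\rm Coker}\,\Phi\ge s.\leqno(2.4.1)$$
The divisor $kK_{X/C}$ is very ample on the general fiber by Lemma~(1.4). So (1.2.1) and (1.2.2) give
$$k^{n+1}K_{X/C}^{n+1}\ge\deg\HH_k.\leqno(2.4.2)$$
This proves Corollary~1.
\sk
For Corollary~2, let $p$ be the rank of $\HH_k$. By Theorem~1, the morphism $\wdg^p\Phi:\wdg^p\G\to\det\HH_k$ vanishes exactly on $\Sigma$. It therefore factors through a morphism to $(\det\HH_k)(-D)$ which is surjective outside $\Sigma$. On the normalization of a curve not contained in $\Sigma$, this line bundle thus contains a quotient line bundle of the semi-positive sheaf $\wdg^p\G$. So its degree is non-negative. Pseudo-effectivity follows by [BDPP].
\ms\nin
{\bf 2.5.~Remarks.} (i) For a Lefschetz pencil of hypersurfaces of degree $d>n+2$ in $\PP^{n+1}$, we have
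$$K_{X/\PP^1}^{n+1}=(d-n-2)^{n+1}+(n+1)d(d-n-2)^n,\qquad s=(n+2)(d-1)^{n+1}.$$
The ratio tends to $1$, while the volume of the fibers tends to infinity. So the second inequality of Corollary~1 is optimal up to the value of the constant.
\sk
(ii) The model defined by $W$ is essentially the relative Nash blow-up of the model defined by $H$. Steps~2 and 3 are thus a relative variant of the theorem of Nobile [No] that in characteristic zero a variety with trivial Nash blow-up is smooth (see also [Li]). The point of (2.2.1) is that it compares these two models with each other and does not refer to $X$. This is why the Cartier index of $K_{X/C}$ plays no role.

\bs\bs
\centerline{\bf 3. Proof of Theorem~2}
\bs\nin
Here $f:(X,\Delta)\to C$ is as in Theorem~2, and $L:=K_{X/C}+\Delta$. A bounded multiple of $L$ need not be free on the general fiber, so we work only near the double loci.
\ms\nin
{\bf 3.1.~The constants.}
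The set
$$I:=\{1-1/j+i/(rj)\mid j\ge1,\ 0\le i\le r\}$$
satisfies the descending chain condition. By [HMX1, Thm.~1.3] there is $m_0=m_0(n,r)$ with the following property. If $(T,\Theta)$ is a projective log canonical pair of dimension at most $n$, with coefficients in $I$ and with $K_T+\Theta$ big, then $|\lfloor m_0(K_T+\Theta)\rfloor|$ defines a birational map. Put
$$q:=(n+1)m_0+1.$$
Let $m_1$ be the least multiple of $r$ with $m_1-1\ge2q(n+2)$, and put $N_1:=(n+1)m_1+1$.
\ms\nin
{\bf 3.2.~Lemma.} {\it Let $Z$ be a component of the non-normal locus of a fiber $X_b$, and $x\in Z$ a general point. Then every irreducible curve $\Gamma\subset X_b$ satisfies
$$L\cdot\Gamma\ge\frac1{2q}\,\mult_x\Gamma.\leqno(3.2.1)$$
Moreover $L^{n-1}\cdot Z\ge\frac12m_0^{1-n}$.}
\ms\nin
{\it Proof.} Let $T$ be a component of the normalization of $X_b$. Let $\Theta$ be the sum of the conductor and the pull-back of $\Delta$. Then $(T,\Theta)$ is log canonical, $r\Theta$ is integral, and $K_T+\Theta$ is the pull-back of $L$. Let $Z'\subset T$ be a component of the conductor lying over $Z$, and $y\in Z'$ a general point. We claim that
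$$(K_T+\Theta)\cdot\Gamma'\ge\tfrac1q\,\mult_y\Gamma'\leqno(3.2.2)$$
for every irreducible curve $\Gamma'\subset T$ through $y$.
\sk
Since $|\lfloor m_0(K_T+\Theta)\rfloor|$ is birational, some Jacobian of its sections is nonzero. So $K_T+(n+1)\lfloor m_0(K_T+\Theta)\rfloor$ is linearly equivalent to an effective divisor. Hence there is a $\Q$-divisor
$$G\sim_\Q q(K_T+\Theta)\quad\hbox{with}\quad G\ge\Theta.$$
Near $y$ the variety $T$ is smooth, and $G=\gamma Z'$ with $\gamma\ge1$. If $\Gamma'\not\subset Z'$, then $\Gamma'$ is not contained in the support of $G$. So $G\cdot\Gamma'\ge\mult_y\Gamma'$, which gives (3.2.2) in this case.
\sk
On the normalization $T'$ of $Z'$, adjunction writes the pull-back of $K_T+\Theta$ as $K_{T'}+\Theta'$, where $(T',\Theta')$ is log canonical with coefficients in $I$. So $|\lfloor m_0(K_{T'}+\Theta')\rfloor|$ embeds a neighborhood of $y$. If $\Gamma'\subset Z'$, some member of this system passes through $y$ and does not contain $\Gamma'$. This gives (3.2.2), even with $m_0$ in place of $q$.
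\sk
The normalization of $X_b$ is unramified over $x$, and $x$ has two preimages $y_1,y_2$. Let $\Gamma$ pass through $x$. Choose an irreducible curve $\Gamma'$ in the normalization mapping onto $\Gamma$, and let $d$ be the degree of this map. By (3.2.2),
$$d\,\mult_x\Gamma=\mult_{y_1}\Gamma'+\mult_{y_2}\Gamma'\le2qd\,(L\cdot\Gamma).$$
This is (3.2.1). Finally $(K_{T'}+\Theta')^{n-1}\ge m_0^{1-n}$ by birationality, and $T'\to Z$ has degree at most $2$. The last assertion follows.
\ms\nin
{\bf 3.3.~Proposition.} {\it With $x$ as in Lemma~$(3.2)$, the evaluation map
$$\bigl(f_*\OO_X(m_1L)\bigr)_b\to\OO_X(m_1L)\otimes\OO_X/\mm_x^2$$
is surjective.}
\ms\nin
{\it Proof.} Near $x$, the variety $X$ is a hypersurface and $\Delta$ is zero, so $L$ is Cartier there. Let $\rho:\widetilde X\to X$ be a log resolution of $(X,\Delta)$ and $\mm_x$. Write $\mm_x\OO_{\widetilde X}=\OO_{\widetilde X}(-E)$, and put
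$$P:=(m_1-1)\rho^*L-(n+2)E,\qquad\K:=\rho_*\OO_{\widetilde X}(K_{\widetilde X/C}+\lceil P\rceil).$$
The divisor $P$ is nef over $X$. If a curve on $\widetilde X$ maps onto a curve $\Gamma$ with degree $d$, then its intersection number with $E$ is $d\,\mult_x\Gamma$. So $P$ is nef over $C$ by (3.2.1) and the choice of $m_1$. It is big on the general fiber. Kawamata--Viehweg vanishing for $\rho$ and for $f\circ\rho$ gives $R^1f_*\K=0$.
\sk
The pair $(X,\Delta)$ is klt. By (1.2.4), $\K$ is a subsheaf of $\OO_X(m_1L)$ which coincides with it outside $x$. At $x$ it is cut out by the multiplier ideal ${\mathcal J}(X,\mm_x^{n+2})$. As $\dim X=n+1$, Skoda's theorem [La, Sect.~9.6], which is valid on normal $\Q$-Gorenstein varieties, gives
$${\mathcal J}(X,\mm_x^{n+2})=\mm_x^2\,{\mathcal J}(X,\mm_x^n)\subset\mm_x^2.$$
So the assertion follows from $R^1f_*\K=0$.
\ms\nin
{\bf 3.4.~Proof of Theorem~2.}
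Let ${\mathcal W}$ be the image of the Jacobian morphism
$$\wdg^{n+1}f_*\OO_X(m_1L)\to f_*\OO_X(K_{X/C}+(n+1)m_1L).$$
It is semi-positive by (1.2.1). We may assume that there is at least one $Z$.
\sk
Take $x\in Z$ as above, with analytic coordinates $u,v,t,z_1,\dots,z_{n-1}$ such that $uv=t^{\ell}$, where $\ell=\ell(Z)$. Then $\omega_{X/C}$ is generated at $x$ by
$$\frac{du}u\wedge dz_1\wedge\cdots\wedge dz_{n-1}=-\frac{dv}v\wedge dz_1\wedge\cdots\wedge dz_{n-1},$$
and the image of $\Omega^n_{X/C}\to\omega_{X/C}$ is $(u,v)\,\omega_{X/C}$. By Proposition~(3.3) there is a section $s_0$ which does not vanish at $x$, and the differentials $d(s/s_0)$ of the ratios of sections generate $\Omega^1_{X/C}$ at $x$. So the base ideal of ${\mathcal W}$ at $x$ is $(u,v)$ by (1.3.1). It follows that the base ideal $\bb_Z$ of ${\mathcal W}$ in the two-dimensional local ring $\OO_{X,Z}$ is primary to the maximal ideal, with multiplicity
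$$e(\bb_Z)=\ell(Z).\leqno(3.4.1)$$
\sk
We have $K_{X/C}+(n+1)m_1L+\Delta=N_1L$ with $\Delta\ge0$. Take a resolution $\sigma:\widehat X\to X$ on which the rational map $X\dashrightarrow\PP_C({\mathcal W})$ becomes a morphism. Then
$$N_1\sigma^*L\sim_\Q M+G,$$
where $M$ is the pull-back of $\OO(1)$ and $G$ is an effective $\Q$-divisor. The divisor $M$ is nef, because ${\mathcal W}$ is semi-positive. Let $G_Z$ be the part of $G$ consisting of the components which map onto $Z$. Over the generic point of $Z$ we have $\OO(M)\cong\OO(-G_Z)=\bb_Z\OO_{\widehat X}$. So (3.4.1) gives
$$\sigma_*(M\cdot G_Z)=\ell(Z)\,[Z].$$
We write $L$ for $\sigma^*L$. As $L$ and $M$ are nef and $G$ is effective, we get
$$\aligned N_1^2L^{n+1}&=N_1L^n\cdot(M+G)\ \ge\ N_1L^n\cdot M\ =\ L^{n-1}\cdot(M+G)\cdot M\\&\ge\ \sum_ZL^{n-1}\cdot M\cdot G_Z\ =\ \delta(f).\endaligned$$
By the last assertion of Lemma~(3.2), $\delta(f)\ge\frac12m_0^{1-n}\sum_Z\ell(Z)$. So Theorem~2 holds with $c=(2m_0^{n-1}N_1^2)^{-1}$.
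\ms\nin
{\bf 3.5.~Proof of Corollary~3.}
We have $2g-2+s>0$ by [VZ1]. For a semistable family of $n$-folds with $2g-2+s>0$, Viehweg and Zuo proved that the slope of $f_*\omega_{X/C}^j$ is at most $\frac{nj}2(2g-2+s)$ (see [VZ2], [MVZ]).
\sk
Our family has a semistable model over a finite cover of $C$ which is ramified only over the $s$ singular values. Both $\deg\HH_j$ and $2g-2+s$ are multiplied by the degree of this cover. So the same bound holds for $\HH_j$. Letting $j\to\infty$ through divisible integers, we get
$$K_{X/C}^{n+1}\le\tfrac12n(n+1)\,V\,(2g-2+s).\leqno(3.5.1)$$
\sk
The morphism $\Phi$ commutes with the flat base change $t\mapsto t^{e_b}$. Hence the length of its cokernel at $b$ is divisible by $e_b$, and it is positive by Theorem~1. So (2.4.1) and (2.4.2) give $\sum_be_b\le k^{n+1}K_{X/C}^{n+1}$. Together with Theorem~2 and (3.5.1), this proves the inequality of Corollary~3.
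\sk
If $s>0$ and all $e_b$ exceed $c'(n)V$, the inequality forces $2g-2>0$. If $s=0$, then $2g-2>0$ by [VZ1].

\bs\bs
\centerline{\bf 4. Proof of Theorem~3}
\bs\nin
We now use the notation of (2.1) with $\ep=0$. Thus $\OO_C(\Lambda)=f_*\omega_{X/C}$, and we put $\lambda:=\deg\Lambda$. This is non-negative by [Ft]. The sheaves $\HH_j=f_*\OO_X(jL)$ need not be semi-positive. We show instead that their slopes lie in an interval whose length is controlled by $\lambda$. The use of a small multiple of an effective divisor for such estimates goes back to Esnault and Viehweg [EV]; see also the bounds for nef thresholds in [CP].
\ms\nin
{\bf 4.1.~Two thresholds.}
Let $F$ be a fiber, and define
$$\nu:=\sup\{\beta\mid L-\beta F\ \hbox{is ample}\},\qquad\tau:=\sup\{\beta\mid L-\beta F\ \hbox{is big}\}.$$
These are real numbers with $\nu\le\tau$. Whenever $\HH_j\ne0$, we have
$$\mu_{\max}(\HH_j)\le j\tau.\leqno(4.1.1)$$
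To see this, let $\E\subset\HH_j$ be semistable of slope $\mu=\mu_{\max}(\HH_j)$. The image of $\Sym^i\E$ in $\HH_{ij}$ is nonzero and has slope at least $i\mu$. By Riemann--Roch, $ijL-(i\mu-O(1))F$ is numerically equivalent to an effective divisor. Letting $i\to\infty$ gives (4.1.1).
\sk
If $j$ is sufficiently divisible, then $\OO_X(jL)$ is a quotient line bundle of $f^*\HH_j$, and so
$$\mu_{\min}(\HH_j)\le j\nu.\leqno(4.1.2)$$
\sk\nin
{\bf 4.2.~Proposition.} {\it We have $\tau-\nu\le m^{n-1}V\lambda$ and $\mu_{\min}(\HH_m)\ge m\nu-\lambda$.}
\ms\nin
{\it Proof.} Put $\alpha:=(m^{n-1}V)^{-1}$. Take rational numbers $\tau'<\tau$ and $0<\eta<\alpha$, and an effective $\Q$-divisor $G\sim_\Q L-\tau'F$. On a general fiber $Y$, the divisor $mL$ is very ample by Lemma~(1.4). Hence the multiplicity of $G|_Y$ at any point is at most $G\cdot(mL)^{n-1}\cdot Y=1/\alpha$. So $\eta G|_Y$ has multiplicity less than $1$ everywhere, and $(Y,\eta G|_Y)$ is klt.
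\sk
For $j\ge2$, the divisor
$$jL-K_{X/C}-\eta G-\beta F\equiv(j-\eta)L+(\eta\tau'-\lambda-\beta)F$$
is ample if $\beta<(j-\eta)\nu+\eta\tau'-\lambda$. We apply (1.2.3) with $\Gamma=\eta G$, and let $\eta\to\alpha$ and $\tau'\to\tau$. This gives
$$\mu_{\min}(\HH_j)\ge j\nu+\alpha(\tau-\nu)-\lambda.$$
Comparison with (4.1.2) proves the first assertion, and the case $j=m$ proves the second.
\ms\nin
{\bf 4.3.~Proof of Theorem~3.}
Put $k_0:=2mN$, where now $N=(n+1)m$, so that $k_0\le k$. Let $p$ be the rank of $\HH_{k_0}$. The sheaf $\G$ in (2.1.1) is a quotient of $\HH_m^{\otimes2N}$. By Proposition~(4.2) we get
$$\mu_{\min}(\G)\ge2N(m\nu-\lambda)=k_0\nu-2N\lambda.$$
By Theorem~(2.2), the image of $\Phi$ has rank $p$, and its cokernel has length at least $s$. Using (4.1.1) and Proposition~(4.2), we obtain
$$\aligned s&\le\deg\HH_{k_0}(m\Lambda)-\deg{\rm Im}\,\Phi\\&\le p\,(k_0\tau+m\lambda)-p\,(k_0\nu-2N\lambda)\\&\le p\,\bigl(k_0m^{n-1}V+m+2N\bigr)\lambda.\endaligned$$
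The general fiber is embedded in $\PP^{p-1}$ as a nondegenerate variety of degree $k_0^nV$. So $p\le k_0^nV+n\le2k^nV$. The factor in parentheses is also at most $2k^nV$. Therefore $s\le4k^{2n}V^2\lambda$, and Theorem~3 is proved.

\bs\bs
\centerline{\bf References}
\bs
{\small
\begin{list}{}{\leftmargin=4.6em\labelwidth=4.1em\itemsep=1pt}
\item[{[AS]}] U.~Angehrn and Y.-T.~Siu, Effective freeness and point separation for adjoint bundles, Invent. Math. 122 (1995).
\item[{[Be]}] A.~Beauville, The Szpiro inequality for higher genus fibrations, in Algebraic Geometry, de Gruyter, 2002.
\item[{[BDPP]}] S.~Boucksom, J.-P.~Demailly, M.~P\u aun and T.~Peternell, The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension, J. Algebraic Geom. 22 (2013).
\item[{[CP]}] G.~Codogni and Zs.~Patakfalvi, Positivity of the CM line bundle for families of K-stable klt Fano varieties, Invent. Math. 223 (2021).
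\item[{[CPT]}] G.~Codogni, Zs.~Patakfalvi and L.~Tasin, Effective positivity of Hodge bundles and applications, arXiv:2506.10515.
\item[{[CTV]}] G.~Codogni, L.~Tasin and F.~Viviani, Slope inequalities for KSB-stable and K-stable families, Proc. Lond. Math. Soc. 126 (2023).
\item[{[CH]}] M.~Cornalba and J.~Harris, Divisor classes associated to families of stable varieties, with applications to the moduli space of curves, Ann. Sci. \'Ecole Norm. Sup. 21 (1988).
\item[{[EFM]}] D.~Eriksson, G.~Freixas i Montplet and C.~Mourougane, BCOV invariants of Calabi--Yau manifolds and degenerations of Hodge structures, Duke Math. J. 170 (2021).
\item[{[EV]}] H.~Esnault and E.~Viehweg, Effective bounds for semipositive sheaves and for the height of points on curves over complex function fields, Compositio Math. 76 (1990).
\item[{[Fn]}] O.~Fujino, Semipositivity theorems for moduli problems, Ann. of Math. 187 (2018).
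\item[{[FF]}] O.~Fujino and T.~Fujisawa, Variations of mixed Hodge structure and semipositivity theorems, Publ. RIMS 50 (2014).
\item[{[FFS]}] O.~Fujino, T.~Fujisawa and M.~Saito, Some remarks on the semipositivity theorems, Publ. RIMS 50 (2014).
\item[{[Ft]}] T.~Fujita, On K\"ahler fiber spaces over curves, J. Math. Soc. Japan 30 (1978).
\item[{[HMX1]}] C.~Hacon, J.~McKernan and C.~Xu, ACC for log canonical thresholds, Ann. of Math. 180 (2014).
\item[{[HMX2]}] C.~Hacon, J.~McKernan and C.~Xu, Boundedness of moduli of varieties of general type, J. Eur. Math. Soc. 20 (2018).
\item[{[Ko]}] J.~Koll\'ar, Families of Varieties of General Type, Cambridge Univ. Press, 2023.
\item[{[KX]}] J.~Koll\'ar and C.~Xu, Moduli of polarized Calabi--Yau pairs, Acta Math. Sin. (Engl. Ser.) 36 (2020).
\item[{[La]}] R.~Lazarsfeld, Positivity in Algebraic Geometry I, II, Springer, 2004.
\item[{[Li]}] J.~Lipman, On the Jacobian ideal of the module of differentials, Proc. Amer. Math. Soc. 21 (1969).
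\item[{[MVZ]}] M.~M\"oller, E.~Viehweg and K.~Zuo, Special families of curves, of Abelian varieties, and of certain minimal manifolds over curves, arXiv:math/0512154.
\item[{[Mo]}] T.~Mordant, Griffiths heights and pencils of hypersurfaces, arXiv:2212.11019.
\item[{[No]}] A.~Nobile, Some properties of the Nash blowing-up, Pacific J. Math. 60 (1975).
\item[{[PX]}] Zs.~Patakfalvi and C.~Xu, Ampleness of the CM line bundle on the moduli space of canonically polarized varieties, Algebr. Geom. 4 (2017).
\item[{[VZ1]}] E.~Viehweg and K.~Zuo, On the isotriviality of families of projective manifolds over curves, J. Algebraic Geom. 10 (2001).
\item[{[VZ2]}] E.~Viehweg and K.~Zuo, Numerical bounds for semi-stable families of curves or of certain higher dimensional manifolds, J. Algebraic Geom. 15 (2006).
\item[{[Wa]}] J.~Wahl, Gaussian maps on algebraic curves, J. Differential Geom. 32 (1990).
\item[{[Xi]}] G.~Xiao, Fibered algebraic surfaces with low slope, Math. Ann. 276 (1987).
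\end{list}}
\end{document}
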